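\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage,enumerate,hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\BB}{\mathbb B}
\newcommand{\ft}{\mathfrak t}
\newcommand{\mA}{\mathcal A}
\newcommand{\mC}{\mathcal C}
\newcommand{\mF}{\mathcal F}
\newcommand{\mG}{\mathcal G}
\newcommand{\mK}{\mathcal K}
\newcommand{\mM}{\mathcal M}
\newcommand{\mN}{\mathcal N}
\newcommand{\mT}{\mathcal T}
\newcommand{\mV}{\mathcal V}
\newcommand{\mX}{\mathcal X}
\newcommand{\mY}{\mathcal Y}
\newcommand{\mZ}{\mathcal Z}
\newcommand{\teg}{\{\pm1\}}
\DeclareMathOperator{\Aut}{Aut}
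\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\cor}{cor}

\title{The Involution Centraliser of the Refined Monster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the categorical torus of a positive definite even unimodular lattice $L$ to the compact group $T.O(L)$ and define the basic representation of such an extension. For the Leech lattice there are $24$ extensions. We show that for exactly one of them, which we specify, the centraliser of the basic representation is the subgroup $2^{1+24}.Co_1$ of the Monster with the moonshine anomaly as its associator. Ganter's extraspecial categorical group is the part over $2^{1+24}$. We obtain the normalisers of all non-anomalous non-Fricke cyclic subgroups in the same way and deduce a formula for the moonshine anomaly on the whole Monster. The main step is an exact determination of the anomaly of the Leech lattice theory. We also compute the normaliser of Ganter's basic representation, answering her question about its cokernel.
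\end{abstract}

\maketitle

\section{Introduction}

The Monster $M$ is the automorphism group of the Moonshine module $V^\natural$ \cite{FLM}. The twisted sectors of this action multiply like the elements of $M$, but with a non-trivial associator. Its class
\[
\alpha\in H^3(M;U(1))\cong H^4(M;\ZZ)
\]
is the moonshine anomaly. We use the definition through conformal nets given by Johnson-Freyd \cite{JF}, who proved that $\alpha$ has order $24$. This class defines a categorical group
\[
1\longrightarrow \BB U(1)\longrightarrow\mM\longrightarrow M\longrightarrow 1,
\]
the refined Monster. Ganter \cite{Gan24} has proposed to search for $\mM$ among the symmetries of finite dimensional objects attached to the Leech lattice. The model is the classical construction of $M$, which climbs the chain
\[
2^{1+24}\ \subset\ C=2^{1+24}.Co_1\ \subset\ M .
\]

Let $(L,I)$ be a positive definite even unimodular lattice of rank $n$, with quadratic form $q$ and torus $T$. The form $q$ classifies a categorical torus $\mT$ \cite{Gan18}. Ganter defines a basic representation of $\mT\rtimes\teg$ and proves that its centraliser is a categorical extension of $2^{1+n}$ \cite[Theorem 4.3]{Gan24}. For the Leech lattice $\Lambda$, this reaches the first group in the chain. It does not involve the Conway group, and it leaves open whether the associator has anything to do with $\alpha$. Her paper closes by asking whether $C$ can be found in the cokernel of the map from $\mT\rtimes\teg$ to the normaliser of the basic representation.

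We will see in Theorem \ref{thm:normaliser} that this cokernel is the ordinary group $C/Z(C)$. Both the centre and the associator are lost. To keep them, we enlarge the group that acts. In Theorem \ref{thm:existence} we show that $\mT\rtimes\teg$ always extends to a categorical group over the compact group $G_L=T.O(L)$. For the Leech lattice we classify the extensions: there are a quaternion subgroup $Q$ of order $8$ and a subgroup $P$ of order $3$ such that restriction to $T$, $Q$ and $P$ is an isomorphism
\[
H^4(BG_\Lambda;\ZZ)\ \cong\ \ZZ\oplus\ZZ/8\oplus\ZZ/3
\]
(Theorem \ref{thm:classification}). Each summand has a canonical generator. We let $\mG_\Lambda$ be the categorical group with class $(1,2,2)$. Neither its definition nor its existence involves conformal field theory.

Our main result, Theorem \ref{thm:main} with Corollary \ref{cor:C}, computes the centraliser of the basic representation of $\mG_\Lambda$:
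\[
\mC\bigl(\mG_\Lambda/\teg\bigr)\ \simeq\ \mM|_{2^{1+24}.Co_1}.
\]
None of the other $23$ extensions of $\mT$ has this property. It follows that Ganter's centraliser is the restriction of $\mM$ to $2^{1+24}$. Other induced representations of the same group $\mG_\Lambda$ give the restrictions of $\mM$ to $3^{1+12}.2Suz.2$ and to the normaliser of every other non-anomalous non-Fricke cyclic subgroup. These centralisers determine $\mM$, and $\alpha$ is the difference of the transfers of two of their associators (Corollary \ref{cor:transfer}). This last statement takes the group $M$ as given. We do not realise all of $\mM$ as the symmetries of a single object.

The closest earlier work is \cite{JF}. Johnson-Freyd's finite T-duality relates $\alpha$ to the anomaly of the Leech lattice theory, and he uses it to find the order of $\alpha$. Our Lemma \ref{lem:duality} is a form of this duality, whose algebra goes back to Ostrik \cite{Ost} and Naidu \cite{Nai}. To turn it into a construction, one has to know the Leech anomaly exactly. Its restriction to $T$ is known \cite{DX,BK}, and Johnson-Freyd and Treumann \cite{JFT} computed the group $H^4(Co_0;\ZZ)$, which accounts for the remaining ambiguity. Theorem \ref{thm:Leech} removes this ambiguity. We know of no earlier determination of this class.

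\section{Background on categorical groups and their representations}

\subsection{Categorical central extensions}
Our categorical groups are group objects in smooth stacks. The central extensions
\[
1\longrightarrow\BB U(1)\longrightarrow\mG\longrightarrow G\longrightarrow1
\]
of a compact Lie group $G$ are classified, naturally in $G$, by $H^4(BG;\ZZ)$ \cite[Corollary 97 and Theorem 99]{SP}. By an equivalence of central extensions we mean a monoidal equivalence that is the identity on $U(1)$. It may induce any isomorphism on $\pi_0$.

A \emph{splitting} over a finite subgroup $H\subset G$ is a homomorphism $H\to\mG$ lifting the inclusion. Splittings exist if the class of $\mG$ vanishes on $H$, and their isomorphism classes then form a torsor under $H^2(H;U(1))$. This group is zero for cyclic $H$. We write $\widehat H=\Hom(H,U(1))$.

Let $u=-c_2\in H^4(BSU(2);\ZZ)$. Its restriction to the diagonal circle is $x^2$, where $x$ is the standard character. For a finite subgroup $S\subset SU(2)$, the group $H^4(S;\ZZ)$ is cyclic of order $|S|$, generated by $u$. If $S$ is quaternion of order $8$ or cyclic of order $3$, then all embeddings $S\to SU(2)$ are conjugate. In these cases $u$ is intrinsic, and $\Aut(S)$ acts trivially on $H^4(S;\ZZ)$.

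\subsection{The categorical torus and the group $T.O(L)$}
Throughout, $(L,I)$ is a positive definite even unimodular lattice of rank $n>0$, so $8$ divides $n$. We put
\[
q(a)=\tfrac12I(a,a),\qquad \ft=L\otimes\RR,\qquad T=\ft/L,\qquad \bar L=L/2L .
\]
Using $I$, we identify $T$ with $\Hom(L,U(1))$ and $T[2]$ with $\Hom(L,\FF_2)\cong\bar L$. Choose an integral bilinear form $J$ with $J+J^t=I$. The categorical torus $\mT$ is given by the crossed module
\[
L\times U(1)\longrightarrow\ft,\qquad (m,z)\longmapsto m,\qquad (m,z)^y=(m,ze^{2\pi iJ(m,y)}).
\]
The group $H^4(BT;\ZZ)$ consists of the integral quadratic forms on $L$, and we fix the sign of the classification so that $\mT$ has class $q$ \cite{Gan18}. Negation on $\ft$ and $L$ defines
\[
\mK=\mT\rtimes\teg\qquad\text{over}\qquad K=T\rtimes\teg .
\]

Let $\widetilde L=L\times\FF_2$ be the central extension of $L$ with cocycle $J$ modulo $2$, and let $O(\widetilde L)$ be the group of its automorphisms that induce isometries of $L$. This is an extension of $O(L)$ by $T[2]$. Identifying the two copies of $T[2]$, we obtain the compact group
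\[
G=G_L=\bigl(T\rtimes O(\widetilde L)\bigr)/T[2],
\]
an extension of $O(L)$ by $T$. The involution $\theta(a,i)=(-a,i)$ is central in $O(\widetilde L)$, and its centraliser in $G$ is $O(\widetilde L)$. We identify $\langle\theta\rangle$ with $\teg$. Then $K$ is normal in $G$, with quotient $PO(L)=O(L)/\teg$.

\subsection{Representations on gerbes}
\begin{Def}
A \emph{representation} of a central extension $\mG$ is a $U(1)$-gerbe $\mX$ over a manifold, together with a smooth left action of $\mG$ on the stack $\mX$ in which the centre $U(1)$ acts by scalars. Its \emph{centraliser} $\mC(\mX)$ is the categorical group of $\mG$-equivariant autoequivalences of $\mX$, acting from the right.

Given a splitting over a finite subgroup $H$, the \emph{induced representation} is the quotient stack $\mG/H$, a gerbe over $G/H$. We write $o$ for the base point of $G/H$.
\end{Def}
A representation gives an action of $\mG$ on the linear category of $\mX$-twisted vector bundles.

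\begin{Exa}\label{exa:basic}
In Ganter's basic representation \cite[Definition 3.1]{Gan24}, the object $(y,\epsilon)$ acts by $t\mapsto\exp(y)t^\epsilon$, and the arrow $(m,z)$ acts by the function $ze^{2\pi iJ(m,-)}$. These formulas define an action of $\mK$ on the trivial gerbe $T\times\BB U(1)$. The subgroup $\teg$ fixes the object $1$ strictly. The orbit map $\mK/\teg\to T\times\BB U(1)$ is a map of $U(1)$-gerbes covering a diffeomorphism, hence an equivalence. So the basic representation is induced from $\teg$.
\end{Exa}

\section{Centralisers and normalisers}

\subsection{The centraliser of an induced representation}
For finite groups, the results of this subsection are part of the theory of module categories \cite{Ost,GN}.

\begin{Lem}\label{lem:maps}
Let $\mY$ be a representation of $\mG$ over $Y$. Every equivariant map $\mG/H\to\mY$ sends $o$ into $Y^H$. Given $y\in Y^H$, a map with $o\mapsto y$ exists if and only if an obstruction in $H^2(H;U(1))$ vanishes. The isomorphism classes of such maps then form a torsor under $\widehat H$, and each has automorphism group $U(1)$.
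\end{Lem}
\begin{proof}
Evaluation at the unit identifies equivariant maps $\mG\to\mY$ with objects of $\mY$. By the universal property of the quotient, equivariant maps $\mG/H\to\mY$ are therefore the homotopy fixed points of $H$ in $\mY$. These lie over $Y^H$.

Choose an object $\xi$ over $y$ and isomorphisms $h\xi\cong\xi$ for $h\in H$. Their failure to be multiplicative is a $U(1)$-valued $2$-cocycle, whose class is the obstruction. Two multiplicative choices differ by a character of $H$. The automorphisms of $\xi$ are scalars, and these commute with every choice.
\end{proof}

\begin{Thm}\label{thm:centraliser}
Assume that $N=N_G(H)$ is finite. Then $\mC(\mG/H)$ is a central extension of a finite group by $\BB U(1)$, and there is an exact sequence
\[
1\longrightarrow\widehat H\longrightarrow\pi_0\,\mC(\mG/H)\longrightarrow N/H .
\]
The last map is onto if $H$ is cyclic. For a closed subgroup $G'\supset H$, the centraliser $\mC(\mG|_{G'}/H)$ is the full subgroup of $\mC(\mG/H)$ over $N_{G'}(H)/H$. In particular,
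\[
\mC(\mG/H)\simeq\mC(\mG|_N/H).
\]
\end{Thm}
\begin{proof}
Apply Lemma \ref{lem:maps} to $\mY=\mG/H$, where $Y^H=N/H$. An equivariant self-map preserves scalars and covers right translation by an element of $N/H$, so it is an equivalence. This gives the first two assertions. Induction from $\mG|_{G'}$ to $\mG$ is a monoidal functor between the centralisers. On homotopy fixed points, it is the inclusion of those over $(G'/H)^H$.
\end{proof}

\begin{Exa}\label{exa:Ganter}
We have $N_K(\teg)=T[2]\times\teg$, so $\pi_0\,\mC(\mK/\teg)$ has order $2^{1+n}$. The same proof applies to holomorphic stacks and the complexification of $\mK$, where the normaliser is the same finite group. Ganter's centraliser is, by definition, the full subgroup on the autoequivalences that involve no twist by a non-trivial line bundle. By \cite[Theorem 4.3]{Gan24}, its $\pi_0$ is extraspecial of order $2^{1+n}$, so it is the whole centraliser. Thus $\mC(\mK/\teg)$ is her categorical group, with centre $U(1)$ in place of $\CC^\times$ and with composition read from left to right.
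\end{Exa}

\subsection{The normaliser of the basic representation}
Let $\mA ut^+(\mK)$ be the categorical group of centre preserving automorphisms of $\mK$. Ganter proves \cite[Theorem 6.4]{Gan24} that its $\pi_1$ is $\Hom(K,U(1))$ and that its $\pi_0$ is $(T\rtimes E)/T[2]$. Here $E$ consists of the pairs $(f,B)$ of an isometry and an integral bilinear form with $B-B^t=J-f^*J$, modulo even symmetric forms. Sending $(f,B)$ to $(a,i)\mapsto(fa,i+B(a,a))$ identifies $E$ with $O(\widetilde L)$. Hence
\begin{equation}\label{eq:aut}
\pi_0\,\mA ut^+(\mK)\cong G .
\end{equation}
By the construction of her equivalence, an element of $G$ acts on $K$ by conjugation, and the inner automorphism $c_k$ corresponds to $k\in K\subset G$.

The normaliser of an ordinary representation is defined in \cite[Section 4]{Gan24} as a group of pairs. We use the categorical form of that definition.

\begin{Def}
Let $\mX=\mK/\teg$. The objects of the \emph{normaliser} $\mN$ are pairs $(f,h)$, where $f\in\mA ut^+(\mK)$ and $h\colon\mX\to f^*\mX$ is an equivariant equivalence. An arrow $(f,h)\to(f',h')$ consists of an arrow $\eta\colon f\Rightarrow f'$ and an equivariant isomorphism $\eta_*h\Rightarrow h'$, where $\eta_*\colon f^*\mX\to f'^*\mX$ is induced by $\eta$. The product is composition. The canonical map $\mK\to\mN$ sends $k$ to $(c_k,k\cdot{-})$.
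\end{Def}

\begin{Thm}\label{thm:normaliser}
We have $\pi_1\mN=U(1)$ and $\pi_0\mN\cong T\rtimes O(\widetilde L)$. The canonical map $\mK\to\mN$ is fully faithful with normal image. Its cokernel is the ordinary group
\[
O(\widetilde L)/\langle\theta\rangle\ =\ 2^n.PO(L).
\]
\end{Thm}
\begin{proof}
Fix $f$, with class $\gamma\in G$. By Lemma \ref{lem:maps}, every $\gamma$-equivariant diffeomorphism of $T=K/\teg$ is covered by an equivalence $h$. The classes of such $h$ form a torsor under $\Hom(\teg,U(1))$.

An automorphism $\eta\in\Hom(K,U(1))$ of $f$ multiplies the equivariant structure of $h$ by $\eta$. Since $T=[K,K]$, restriction of characters from $K$ to $\teg$ is bijective. So the automorphisms of $f$ permute this torsor simply transitively. It follows that $\pi_1\mN=U(1)$ and that
\[
\pi_0\mN=\{(\gamma,\varphi)\mid \gamma\in G,\ \varphi\text{ a $\gamma$-equivariant diffeomorphism of }T\}.
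\]
The groups $K$ and $T$ embed as normal subgroups, and $T$ acts simply transitively on the base. The stabiliser of $o$ is $\{\gamma\mid\gamma\theta\gamma^{-1}=\theta\}=O(\widetilde L)$. Hence $\pi_0\mN=T\rtimes O(\widetilde L)$, and the image of $K$ is $T\rtimes\langle\theta\rangle$.
\end{proof}

The proof shows where the centre of the extraspecial group goes. It is generated by $\eta_*$ for the sign character $\eta$ of $K$, and so becomes trivial in $\pi_0\mN$.

\section{Extending the categorical torus}

\subsection{Existence of extensions}
We will extend $q$ to $BG$ by dividing the square of a characteristic class by $8$. This use of the signature is familiar from \cite{HS}; see also \cite{Mon} for local coefficients. Products of $L$-valued or $\bar L$-valued classes are formed with $I$.

A local system $L$ with structure group $O(L)$ has a class $\kappa\in H^2(-;\bar L)$, the obstruction to lifting the structure group to $O(\widetilde L)$.

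\begin{Lem}\label{lem:Wu}
For such a local system on a simplicial pair $(X,A)$ and any $y\in H^2(X,A;\bar L)$, we have $y\cdot y=\kappa\cdot y$ in $H^4(X,A;\FF_2)$.
\end{Lem}
\begin{proof}
We work modulo $2$, with cochains valued in the local system of bilinear forms on $\bar L$. Choose a $0$-cochain $J$ with $J(a,a)=q(a)$. Then $J+J^t=I$, and the values of $dJ$ are alternating. So $dJ=B+B^t$ for some $1$-cochain $B$, and the values of $dB$ are symmetric.

At each vertex, $J$ defines a copy of $\widetilde L$. Along each edge, $(a,i)\mapsto(a,i+B(a,a))$ lifts parallel transport to an isomorphism of these copies. Hence $\kappa$ is represented by the linear forms $a\mapsto dB(a,a)$.

Represent $y$ by a relative cocycle. Let $Y_i=y\cup_i y$ be Steenrod's products, with values in $\bar L\otimes\bar L$, and let $\tau$ exchange the two factors. We have $dY_{i+1}=(1+\tau)Y_i$, and $Y_2(\Delta)=y(\Delta)\otimes y(\Delta)$ on each triangle $\Delta$. Modulo relative coboundaries,
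\[
I(Y_0)=J\cup dY_1\equiv dJ\cup Y_1=B\cup dY_2\equiv dB\cup Y_2 .
\]
The first term represents $y\cdot y$, and the last represents $\kappa\cdot y$.
\end{proof}

Let $\lambda\in H^2(BG;L)$ be the pull-back of the twisted Chern class along
\[
G\longrightarrow T\rtimes O(L),\qquad tg\longmapsto(t^2,\bar g),
\]
where $t\in T$ and $g\in O(\widetilde L)$ has image $\bar g$. Explicitly, write the transition functions of a $G$-bundle as $\exp(y_{ij})g_{ij}$. The twisted \v Cech coboundary $\delta y$ takes values in $\frac12L$, its exponential is $g_{ij}g_{jk}g_{ik}^{-1}\in T[2]$, and $\lambda=[2\delta y]$. Therefore
\begin{equation}\label{eq:lambda}
\lambda\equiv\kappa\pmod 2\qquad\text{and}\qquad(\lambda\cdot\lambda)|_{BT}=8q .
\end{equation}

\begin{Thm}\label{thm:existence}
There is a categorical central extension $\mG$ of $G_L$ whose restriction to $K$ is $\mT\rtimes\teg$.
\end{Thm}
\begin{proof}
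Put $H=\teg$. Since $H^2(H;L)=0$, we may lift $\lambda$ to $H^2(BG,BH;L)$. We claim that $\lambda\cdot\lambda$ takes values in $8\ZZ$ on $H_4(BG,BH;\ZZ)$.

The oriented bordism groups of a point vanish in degrees $1$, $2$ and $3$. So every class is represented by a compact oriented $4$-manifold $(X,\partial X)$, and $\Omega_3(BH)=\ZZ/2$ is generated by $\RR P^3$. After attaching a bordism over $BH$, we may assume that $\partial X$ is empty or is $\RR P^3$ with monodromy $\theta$. In the second case $H^1(\partial X;L)$ is finite and $H^2(\partial X;L)=0$. In either case, Poincar\'e--Lefschetz duality shows that the intersection form on $H^2(X,\partial X;L)/\text{torsion}$ is unimodular.

By Lemma \ref{lem:Wu} and \eqref{eq:lambda}, $\lambda$ is a characteristic element for this form. Van der Blij's lemma \cite[II.5.2]{MH} says that $\lambda\cdot\lambda$ is then congruent modulo $8$ to the signature $\sigma(X;L)$. For closed $X$, the signature theorem for flat orthogonal bundles gives $\sigma(X;L)=n\,\sigma(X)$; see \cite{APS}. If $\partial X=\RR P^3$, glue two copies of $X$ along an orientation reversing diffeomorphism of $\RR P^3$. The local systems match, and both signatures double by Novikov additivity, so the same equation holds. Since $8$ divides $n$, the claim follows.

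By the universal coefficient theorem, the homomorphism $\frac18\lambda\cdot\lambda$ comes from a class in $H^4(BG,BH;\ZZ)$. Its image $\omega\in H^4(BG;\ZZ)$ vanishes on $H$, and it restricts to $q$ on $T$ by \eqref{eq:lambda}.

The class of $\mK$ has the same two restrictions. In the spectral sequence of the split extension $K=T\rtimes H$, the only term in total degree $4$ off the two edges is $H^2(H;L)=0$. So these restrictions determine a class on $K$, and $\omega|_K$ classifies $\mK$.
\end{proof}

\begin{Def}
The \emph{basic representation} of such an extension $\mG$ is $\mG/\teg$.
\end{Def}
As a gerbe, this is a disjoint union of $|PO(L)|$ copies of $T\times\BB U(1)$. Theorem \ref{thm:centraliser} and Example \ref{exa:Ganter} give the following.

\begin{Cor}\label{cor:general}
The centraliser of the basic representation of $\mG$ is a categorical central extension of a group $2^{1+n}.PO(L)$, which is a double cover of $O(\widetilde L)/\langle\theta\rangle$. Its restriction to $2^{1+n}$ is the centraliser of the basic representation of $\mT\rtimes\teg$. \qed
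\end{Cor}

\subsection{The Leech lattice}\label{sec:Leech}
Call a subgroup $S\subset O(L)$ \emph{admissible} if it has order $3$, or if it is quaternion of order $8$ and the $2$-adic completion of $L$ is a free $\ZZ_2[S]$-module. An admissible group has \emph{standard lifts} to $G_L$, which are all conjugate under $T$.

In the quaternion case, $H^i(S;T)=H^{i+1}(S;L)=0$ for $i>0$. So lifts exist and are conjugate, and we call all of them standard. In the case $S=\langle g\rangle$ of order $3$, note that $G_L$ acts on the extension of $L$ by $U(1)$ obtained from $\widetilde L$. We call a lift standard if it acts trivially over $L^S$. Lifts of $S$ to $O(\widetilde L)$ exist and are standard, since $3$ is odd. Two standard lifts of $g$ differ by an element of the annihilator $(1-g)T$ of $L^S$, so they are conjugate.

Now let $L=\Lambda$ be the Leech lattice, so that $O(\Lambda)=Co_0$. We let $P\subset M_{24}\subset Co_0$ be generated by a coordinate permutation of cycle type $3^8$.

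To define $Q$, take the Niemeier lattice $\Gamma$ with root system $A_2^{12}$, a system of simple roots, and its Weyl vector $\rho$. The holy construction \cite[Chapter 24]{CS} gives
\[
\Lambda=\{a\in\Gamma\mid I(a,\rho)\in3\ZZ\}+\ZZ\,(\tfrac13\rho-r),
\]
where $r$ is any simple root. The stabiliser of the set of simple roots in $O(\Gamma)$ therefore preserves $\Lambda$. This stabiliser is the automorphism group $2.M_{12}$ of the ternary Golay code, and its central involution exchanges the two simple roots in each component. It contains $SL_2(11)$ with the same centre. Let $Q$ be a quaternion subgroup of order $8$ in $SL_2(11)$. Its only involution fixes no simple root, so $Q$ permutes the $24$ simple roots freely. These roots are a basis of $\Lambda[\frac13]$, so $Q$ is admissible.

We regard $P$ and $Q$ as subgroups of $G_\Lambda$ through standard lifts. The first assertion of the next lemma is known (compare \cite{Iva}); we include a short proof.

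\begin{Lem}\label{lem:vanishing}
We have $H^1(Co_0;\bar\Lambda)=0$ and $H^2(Co_0;\Lambda)=0$.
\end{Lem}
\begin{proof}
Let $a$ be a fixed point free isometry of order $3$. The normaliser $N(a)=6.Suz.2$ of $\langle a\rangle$ is maximal in $Co_0$ and has index divisible by $3$, and $\langle a\rangle$ is its largest normal $3$-subgroup \cite{ATLAS}. Let $R$ be a Sylow $3$-subgroup of $N(a)$. Some element outside $N(a)$ normalises $R$. It conjugates $a\in Z(R)$ to an element $a'\in Z(R)$ with $\langle a'\rangle\ne\langle a\rangle$. The distinct maximal subgroups $N(a)$ and $N(a')$ generate $Co_0$.

A $1$-cocycle defines an affine action of $Co_0$ on $\bar\Lambda$. Each of $a$ and $a'$ has exactly one fixed point, and the two points agree because $a$ and $a'$ commute. This point is fixed by $N(a)$ and $N(a')$, so the cocycle is a coboundary.

The central element $-1$ shows that $2$ annihilates $H^2(Co_0;\Lambda)$. This group is therefore a quotient of $H^1(Co_0;\bar\Lambda)$.
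\end{proof}

\begin{Thm}\label{thm:classification}
Restriction to $T$, $Q$ and $P$ is an isomorphism
\[
H^4(BG_\Lambda;\ZZ)\ \cong\ \ZZ\,q\ \oplus\ (\ZZ/8)\,u\ \oplus\ (\ZZ/3)\,u .
\]
Each of the $24$ classes that restrict to $q$ on $T$ restricts to the class of $\mT\rtimes\teg$ on $K$.
\end{Thm}
\begin{proof}
The $Co_0$-invariant integral quadratic forms on $\Lambda$ are the multiples of $q$. They all occur as restrictions, by Theorem \ref{thm:existence}. By Lemma \ref{lem:vanishing} and the spectral sequence of $T\to G_\Lambda\to Co_0$, the kernel of restriction to $T$ is the image of $H^4(Co_0;\ZZ)$.

Johnson-Freyd and Treumann \cite{JFT} prove that $H^4(Co_0;\ZZ)$ is cyclic of order $24$, generated by $\frac{p_1}2(\Lambda\otimes\RR)$. This characteristic class does not depend on the choice of spin structure \cite[\S1.4]{JFT}. The regular representation of $Q$ is the restriction of the real $SU(2)$-representation $\mathbb H\oplus\operatorname{Im}\mathbb H\oplus\RR$, which has $p_1=2u+4u$. So $\frac{p_1}2(\Lambda\otimes\RR)$ restricts to $3\cdot3u=u$ on $Q$. On $P$ we have $p_1=8u$, so it restricts to $4u=u$. Hence the kernel maps isomorphically onto $\ZZ/8\oplus\ZZ/3$.

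On $\teg$, the representation $\Lambda\otimes\RR$ is $\mathbb H^6$, and $\frac{p_1}2=6u=0$. The last assertion now follows from Theorem \ref{thm:existence}.
\end{proof}

\begin{Def}\label{def:G}
We write $\mG_\Lambda$ for the categorical central extension of $G_\Lambda$ with class $(q,2u,2u)$.
\end{Def}

\section{Anomalies}

\subsection{Conformal nets}
We collect the facts from conformal field theory that we will use.

\begin{enumerate}[(N1)]
\item The vertex operator algebras $V_D$ of positive definite even lattices $D$ are strongly local \cite{Gui20}, and so is $V^\natural$ \cite{CKLW}. They and their unitary subalgebras therefore define conformal nets. The construction is functorial for unitary isomorphisms, and it commutes with tensor products and with fixed points of finite groups of unitary automorphisms \cite[Sections 6--8]{CKLW}. The net $\mA_D$ of $V_D$ is that of Dong and Xu \cite[Theorem 3.48]{Gui20}. Its irreducible representations are indexed by $D^*/D$ and have twists $e^{2\pi iq}$ \cite{DX}. The nets $\mA_L$ and the Moonshine net $\mA^\natural$ \cite{KL} are holomorphic. The group $G_L$ acts faithfully and unitarily on $V_L$.

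\item A simple unitary vertex operator algebra with finite automorphism group has only one normalised invariant scalar product \cite[Theorem 5.21]{CKLW}.

\item Let $U$ be a unitary conformal subalgebra of two strongly local vertex operator algebras $V$ and $V'$. An intertwiner between the representations of the net of $U$ on their completions restricts to a homomorphism of $U$-modules $V\to V'$ \cite[Section 4.1]{Gui19}.

\item Let a finite group $F$ act faithfully on a holomorphic net $\mA$. Then $\mA$ defines a Lagrangian algebra $B$ in the modular category $\mZ=\Rep(\mA^F)$. The category $\mZ_B$ of $B$-modules is $\mathrm{Vec}_F^\omega$ for a class $\omega\in H^4(F;\ZZ)$, the \emph{anomaly}. The category $\mZ$ is the Drinfeld centre of $\mZ_B$, and $B$ is the algebra of functions on $F$ in $\Rep(F)\subset\mZ$ \cite[Section 2.2]{JF}. The category $\mZ_B$ is also that of the $F$-twisted representations of $\mA$ \cite{Mug}. So the anomaly is compatible with restriction and conjugation, and it is additive under tensor products.
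\end{enumerate}

The definition of the anomaly involves a sign, which we fix as follows. Let $g$ have order $k$, and let $x$ be the character $g\mapsto e^{2\pi i/k}$. Then $\langle g\rangle$ has anomaly $jx^2$ when the twists in the $g$-twisted sector are $k$th roots of $e^{2\pi ij/k}$. The other convention replaces $\alpha$ by $-\alpha$.

For example, let $v\in L$ be primitive and $g=\exp(v/k)\in T$. The fixed net of $g$ is the lattice net of $\{a\in L\mid I(a,v)\in k\ZZ\}$, and the twisted sector corresponds to $\pm v/k+L$. Hence
\begin{equation}\label{eq:toral}
\langle\exp(v/k)\rangle\quad\text{has anomaly}\quad q(v)\,x^2
\end{equation}
on $\mA_L$, in agreement with \cite{BK}.

\begin{Lem}\label{lem:Lie}
There is a unique class $\omega_L\in H^4(BG_L;\ZZ)$ whose restriction to every finite subgroup is the anomaly of that subgroup on $\mA_L$. It restricts to $q$ on $T$.
\end{Lem}
\begin{proof}
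Let $G_k=T[k!]\cdot O(\widetilde L)$ and $G_\infty=\bigcup_kG_k$. The map $BT_{tors}\to BT$ is an isomorphism on homology with torsion coefficients, and hence so is $BG_\infty\to BG$. Therefore
\[
\varprojlim H^4(G_k;\ZZ)=\Hom\bigl(H_4(BG;\QQ/\ZZ),\QQ/\ZZ\bigr)=H^4(BG;\ZZ)\otimes\widehat\ZZ ,
\]
where $\widehat\ZZ$ denotes the profinite integers. The anomalies of the $G_k$ define an element $\omega_L$ of this group. Its restriction to $T$ is a $\widehat\ZZ$-valued quadratic form, which equals $q$ by \eqref{eq:toral}. Restriction to $T$ is rationally injective, and $\widehat\ZZ/\ZZ$ is a rational vector space. So $\omega_L$ is integral.

Finally, a finite subgroup of $G$ acts affinely on the rational vector space $G/G_\infty=T/T_{tors}$. It has a fixed point, so it is conjugate into some $G_k$.
\end{proof}

\subsection{Orbifolds and centralisers}
The following is the form of finite T-duality \cite[Section 2.3]{JF} that we need.

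\begin{Lem}\label{lem:duality}
Let finite groups $F$ and $F'$ act faithfully on holomorphic nets $\mA$ and $\mA'$, and let $\mF$ and $\mF'$ be the categorical extensions classified by the anomalies. Suppose that $H\subset F$ and $H'\subset F'$ are normal subgroups and that we are given an identification $\mA^H=\mA'^{H'}$ under which $\mA^F=\mA'^{F'}$. Then there are a subgroup $H_0\subset H$, a splitting of $\mF$ over $H_0$, and an equivalence of central extensions
\[
\mC(\mF/H_0)\simeq\mF' .
\]
The index $[H:H_0]$ is the dimension of the space of $\mA^H$-intertwiners between the vacuum representations of $\mA$ and $\mA'$.
\end{Lem}
\begin{proof}
The two nets give Lagrangian algebras $B$ and $B'$ in the same category $\mZ$. By \cite[Lemma 3.5 and Proposition 4.8]{DMNO}, $B'$ corresponds to an indecomposable left module category $\mV$ over $\mZ_B$. Precisely, $\mZ_{B'}$ is the category of module endofunctors of $\mV$, acting from the right, and $B'$ represents the functor $W\mapsto\Hom(W\otimes-,\mathrm{id}_\mV)$ on $\mZ$.

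By \cite{Ost}, $\mV$ is the linearisation of $\mF/H_0$ for some subgroup $H_0\subset F$ with a splitting. Passing to invertible objects gives $\mC(\mF/H_0)\simeq\mF'$.

For $W\in\Rep(F)$, evaluation at the base point gives
\[
\Hom_\mZ(W,B')=\Hom_{H_0}(W,\CC).
\]
The net $\mA^H$ corresponds to the algebra $R$ of functions on $F/H$, which is a subalgebra of both $B$ and $B'$. Hence
\[
|F/HH_0|=\dim\Hom(R,B')\geq\dim\Hom(R,R)=|F/H|,
\]
so $H_0\subset H$. As an $R$-module, $R\otimes B$ is a sum of $|F/H|$ copies of $B$. Therefore
\[
|F/H_0|=\dim\Hom(B,B')=\dim\Hom_R(R\otimes B,B')=|F/H|\,\dim\Hom_R(B,B').
\]
The space $\Hom_R(B,B')$ is the space of intertwiners in the statement.
\end{proof}

For an admissible group $S\subset O(L)$, we write $\omega(L,S)\in H^4(S;\ZZ)$ for the anomaly of a standard lift.

\begin{Lem}\label{lem:neighbours}
Let $L$ and $L'$ be even unimodular lattices in the same positive definite rational quadratic space, and let $S$ be admissible for both. If $[L:L\cap L']$ is prime to $|S|$, then $\omega(L,S)=\omega(L',S)$.
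\end{Lem}
\begin{proof}
Let $p$ be the prime dividing $|S|$. Put $D=L\cap L'$, and let $H\subset G_L$ and $H'\subset G_{L'}$ be the character groups of $L/D$ and $L'/D$. They have the same order, prime to $p$, and
\[
V_L^H=V_D=V_{L'}^{H'} .
\]
The preimages of $S$ in $G_L$ and $G_{L'}$ act on $V_D$ with kernels $H$ and $H'$. They have the same image, namely the group $\Hom(D,U(1)).S$ of all unitary automorphisms lifting elements of $S$.

Choose a standard lift for $L$, put $F=H\rtimes S$, and let $F'\subset G_{L'}$ be the preimage of $F/H$. By Sylow's theorem, $F'=H'\rtimes S$. This lift of $S$ is standard as well. Indeed, for $p=3$ a generator acts over $L'^S$ by a character of order dividing $3$. This character is trivial on $D^S$, whose index is prime to $3$, so it is trivial.

Lemma \ref{lem:duality} gives $\mF'\simeq\mC(\mF/H_0)$ with $H_0\subset H$. By Theorem \ref{thm:centraliser},
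\[
|F|=|F'|\leq|\widehat{H_0}|\cdot|N_F(H_0)/H_0|\leq|F| .
\]
So $H_0$ is normal, and $F'$ maps onto $F/H_0$ with kernel $\widehat{H_0}$.

Let $\Sigma=F\times_{F/H_0}F'$, and fix an object $\xi$ of $\mF/H_0$ over $o$. Consider the categorical group of triples consisting of $f\in\mF$, $f'\in\mF'$ and an isomorphism $f\xi\cong\xi f'$. It is a central extension of $\Sigma$, and its two projections identify it with the pull-backs of $\mF$ and of $\mF'$. So the two anomalies agree on $\Sigma$.

The projections from $\Sigma$ onto $F$ and $F'$ have kernels of order prime to $p$. A Sylow $p$-subgroup of $\Sigma$ thus maps isomorphically onto a conjugate of $S$ on either side. Hence $\omega(L,S)$ and $\omega(L',S)$ differ by an automorphism of $S$, and these act trivially on $H^4(S;\ZZ)$.
\end{proof}

\subsection{The anomaly of the Leech lattice}
We use Lemma \ref{lem:neighbours} to move $Q$ and $P$ to sums of $E_8$ lattices, where they lie in a connected group of symmetries.

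\begin{Thm}\label{thm:Leech}
The class $\omega_\Lambda$ equals $(q,2u,2u)$. In other words, it classifies $\mG_\Lambda$.
\end{Thm}
\begin{proof}
The first component is given by Lemma \ref{lem:Lie}. For the others, recall that the compact Lie group of type $E_8$ acts faithfully and unitarily on $V_{E_8}$, and that $G_{E_8}$ is the normaliser of its maximal torus.

\medskip\noindent\textbf{The quaternion group.}
Let $D\cong A_2^4$ be the root lattice with simple roots $r_g$, $g\in Q$, where $r_g$ is joined to $r_{-g}$. The group $Q$ acts by left translation. The discriminant group $D^*/D$ is the quaternion algebra over $\FF_3$, with one third of the norm as its quadratic form. This algebra is $M_2(\FF_3)$, and the norm is the determinant. A minimal left ideal is a $Q$-stable isotropic subgroup of order $9$. It defines a $Q$-stable even unimodular lattice $E_8\supset D$.

By Section \ref{sec:Leech}, the root lattice of $\Gamma$ is $D^3$ as a $Q$-lattice. So $\Lambda[\frac13]\cong E_8^3[\frac13]$ equivariantly, and Lemma \ref{lem:neighbours} gives
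\[
\omega(\Lambda,Q)=3\,\omega(E_8,Q).
\]

The vector $v=\sum_g r_g$ is fixed by $Q$ and has norm $8$. It is primitive in $E_8$, since $I(v,r_g)=1$. The only primitive dominant vector of norm $8$ is the fundamental weight whose stabiliser is $W(A_7)=S_8$. Hence $Q$ lies in a copy of $S_8$, which acts on $E_8\otimes\RR$ by its permutation representation. As $E_8\otimes\RR=\RR[Q]$, the group $Q$ permutes the eight letters regularly. These permutations are even. Their permutation matrices therefore define a lift of $Q$ to $G_{E_8}$, through the homomorphism from $SU(8)$ attached to the root system $A_7$.

The regular representation of $Q$ extends to the representation
\[
\CC^2\oplus\CC^2\oplus\mathrm{Sym}^2\CC^2\oplus\CC
\]
of $SU(2)$. So the lift extends to an action of $SU(2)$ on $V_{E_8}$, which is faithful because the centre of $Q$ acts non-trivially. The diagonal circle is conjugate to the cocharacter
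\[
w=(1,-1,1,-1,2,0,-2,0)\in A_7,\qquad q(w)=6 ,
\]
and $w$ is primitive in $E_8$ because $6$ is squarefree.

Choose a generalised quaternion group of order $16$ in $SU(2)$ containing $Q$, and write its anomaly as $ju$ with $j\in\ZZ/16$. Its cyclic subgroup of order $8$ has anomaly $6u$ by \eqref{eq:toral}. So $j\equiv6\pmod8$, and restriction to $Q$ gives $\omega(E_8,Q)=6u$. We conclude that
\[
\omega(\Lambda,Q)=18u=2u .
\]

\medskip\noindent\textbf{The group of order three.}
In the usual coordinates, $\Lambda[\frac12]$ is $\ZZ[\frac12][P]^8$ with one eighth of the standard form. On a pair of summands, $(a,b)\mapsto(2a+2b,2a-2b)$ is an equivariant bijection multiplying the form by $8$. So $\Lambda[\frac12]$ is isometric to $\ZZ[\frac12][P]^8$ with the standard form.

Let $P$ act on $E_8$ by a $3$-cycle of the usual coordinates, so that $E_8[\frac12]=\ZZ[\frac12][P]\oplus\ZZ[\frac12]^5$. After inverting $2$, the lattice $E_8^8$ with the diagonal action becomes isometric to the sum of $\Lambda$ and five copies of $E_8$ with trivial action. Lemma \ref{lem:neighbours} gives
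\[
\omega(\Lambda,P)=8\,\omega(E_8,P).
\]
The $3$-cycle lies in the Weyl group of a subsystem $A_2$. Its permutation matrix in the corresponding $SU(3)$ is a standard lift, since this $SU(3)$ acts trivially on the lattice subalgebra of $A_2^\perp$. The matrix is conjugate to $\exp(r/3)$ for a root $r$. So $\omega(E_8,P)=u$ by \eqref{eq:toral}, and $\omega(\Lambda,P)=8u=2u$.
\end{proof}

\section{The refined Monster}

\subsection{The centraliser of the basic representation}
We recall the cyclic orbifold construction \cite{EMS}. Let $H\subset G_\Lambda$ be cyclic of order $k$, generated by an element whose twisted module has weights in $\frac1k\ZZ$. Then $U=V_\Lambda^H$ has $k^2$ irreducible modules $W^{(i,j)}$, with fusion group $(\ZZ/k)^2$ and weights $ij/k$ modulo $1$. We have $V_\Lambda=\bigoplus_jW^{(0,j)}$, and the orbifold is $\bigoplus_iW^{(i,0)}$. The grading by $i$ defines the \emph{dual group} $H'$ of automorphisms of the orbifold, whose fixed points are again $U$.

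\begin{Thm}\label{thm:main}
Let $H\subset G_\Lambda$ be a cyclic subgroup whose orbifold is isomorphic to $V^\natural$, and let $H'\subset M$ be the dual group. Then $\mG_\Lambda$ has a splitting over $H$, unique up to isomorphism, and there is an equivalence of central extensions
\[
\mC(\mG_\Lambda/H)\ \simeq\ \mM|_{N_M(H')} .
\]
\end{Thm}
\begin{proof}
Put $F=N_{G_\Lambda}(H)$ and $F'=N_M(H')$. Since $V^\natural$ has no vectors of weight one, $\ft^H=0$. By \cite{DN}, $\Aut(V_\Lambda)=T_\CC.Co_0$. This group acts affinely on $\Aut(V_\Lambda)/G_\Lambda\cong i\ft$, and the base point is the only fixed point of $H$. So $F$ is the normaliser of $H$ in all of $\Aut(V_\Lambda)$.

An automorphism of $U$ extends to a simple current extension if and only if it permutes the isomorphism classes of the summands. The extensions form the normaliser of the grading group \cite[Theorem 3.3]{Shi}. Hence $F/H$ and $F'/H'$ are the stabilisers in $\Aut(U)$ of the two coordinate axes in $(\ZZ/k)^2$. Each axis is the only isotropic complement of the other, so
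\[
F/H=F'/H'\subset\Aut(U).
\]
This subgroup is finite and has finite index, so $F$ and $\Aut(U)$ are finite. By (N2), the scalar products that $U$ inherits from $V_\Lambda$ and from $V^\natural$ agree. By (N1), we obtain an identification $\mA_\Lambda^H=(\mA^\natural)^{H'}$ under which $\mA_\Lambda^F=(\mA^\natural)^{F'}$.

We now apply Lemma \ref{lem:duality}. Here $\mF=\mG_\Lambda|_F$ by Theorem \ref{thm:Leech}, and $\mF'=\mM|_{F'}$ by the definition of $\alpha$. The only irreducible $U$-module common to $V_\Lambda$ and $V^\natural$ is $U$, which occurs once in each. So (N3) gives $H_0=H$. Thus $\mG_\Lambda$ splits over $H$, uniquely because $H$ is cyclic. With Theorem \ref{thm:centraliser}, we get
\[
\mC(\mG_\Lambda/H)\simeq\mC(\mG_\Lambda|_F/H)\simeq\mM|_{F'} .\qedhere
\]
\end{proof}

By Carnahan's theorem \cite{Car}, the groups $H'$ that occur are exactly those generated by non-anomalous non-Fricke elements of $M$. There are $38$ algebraic conjugacy classes of these. The original case is $H=\teg$, where $H'$ is generated by the involution with centraliser $C$ \cite{FLM}.

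\begin{Cor}\label{cor:C}
For the Leech lattice, the following hold.
\begin{enumerate}[(i)]
\item The centraliser of the basic representation of $\mG_\Lambda$ is $\mM|_C$.
\item The centraliser of the basic representation of $\mT\rtimes\teg$ is $\mM|_{2^{1+24}}$.
\item The cokernel of $\mT\rtimes\teg\to\mN$ is $C/Z(C)$.
\item Among the $24$ extensions of $\mT$ to $G_\Lambda$, only $\mG_\Lambda$ has a basic representation whose centraliser is equivalent to $\mM|_C$ as a central extension.
\end{enumerate}
\end{Cor}
\begin{proof}
Part (i) is Theorem \ref{thm:main} for $H=\teg$. The only normal subgroups of $C$ of orders $2^{25}$ and $2$ are $2^{1+24}$ and $Z(C)$. So (ii) and (iii) follow from Corollary \ref{cor:general} and Theorem \ref{thm:normaliser}.

For (iv), let $\mG$ be an extension with this property. Its class is $\omega_\Lambda+\beta$ with $\beta\in H^4(Co_0;\ZZ)$. Put $F=O(\widetilde\Lambda)$. The centraliser $\mM|_C$ acts on the gerbe $\mG|_F/\teg$, transitively on the base and with stabiliser $Z(C)$. So this gerbe is the right representation of $\mM|_C$ induced from the unique splitting over $Z(C)$. Since $|C|=|F|$, the dual fusion category of its linearisation is pointed. The double centraliser theorem \cite[Theorem 7.12.11]{EGNO} then recovers $\mG|_F$ as the categorical group of $\mM|_C$-equivariant autoequivalences. The same applies to $\mG_\Lambda$. Hence the classes of $\mG|_F$ and $\mG_\Lambda|_F$ differ by an automorphism of $F$.

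Every automorphism of $F$ is inner. Indeed, $\bar\Lambda=[O_2(F),F]$ is characteristic, and $Co_0$ has no outer automorphisms. An automorphism that is trivial on $Co_0$ is trivial on the absolutely irreducible $\FF_2$-module $\bar\Lambda$, and is then inner by Lemma \ref{lem:vanishing}. It follows that $\beta$ pulls back to zero on $F$.

It remains to see that $H^4(Co_0;\ZZ)\to H^4(F;\ZZ)$ is injective. At the prime $3$ this is clear. By \cite[Lemma 4.1 and its proof]{JFT}, the $2$-part is detected on the subgroup $2.A_6$ of the group $2.A_9$ of the Suzuki chain. This subgroup commutes with the element $a$ of order $3$ lying over a $3$-cycle on the remaining letters. The element $a$ is fixed point free, with centraliser $6.Suz$ \cite{ATLAS}. So the centraliser in $F$ of a lift of $a$ of order $3$ maps isomorphically onto $6.Suz$. Therefore $2.A_6$ lifts to $F$, and $\beta=0$.
\end{proof}

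\subsection{The moonshine anomaly}
For $p\in\{2,3,5,7,13\}$, let $H_p\subset G_\Lambda$ be generated by a lift of a fixed point free isometry of order $p$. Its orbifold is $V^\natural$ \cite{FLM,CLS,ALY}. The dual group is generated by an element of class $pB$, and its normaliser $N_p$ contains a Sylow $p$-subgroup of $M$ \cite{Car,ATLAS}. In particular,
\[
N_2=C\qquad\text{and}\qquad N_3=3^{1+12}.2Suz.2 .
\]
Identify $\pi_0\,\mC(\mG_\Lambda/H_p)$ with $N_p$ by Theorem \ref{thm:main}, and let $\gamma_p\in H^4(N_p;\ZZ)$ be the class of this centraliser.

\begin{Cor}\label{cor:transfer}
The moonshine anomaly is the only class in $H^4(M;\ZZ)$ that restricts to $\gamma_p$ on $N_p$ for these five primes. In terms of transfers, it is given by
\[
\alpha\ =\ \cor_{N_3}^M(\gamma_3)-\cor_{N_2}^M(\gamma_2).
\]
\end{Cor}
\begin{proof}
By Theorem \ref{thm:main}, $\alpha$ restricts to $\gamma_p$. Restriction to $N_p$ is injective on the $p$-part of $H^4(M;\ZZ)$, and this group has no torsion at other primes \cite[Section 3.1]{JF}. This proves uniqueness.

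The right-hand side of the formula equals $([M:N_3]-[M:N_2])\,\alpha$. Modulo $24$ we have
\begin{align*}
[M:N_3]&=2^{31}\cdot5^7\cdot7^5\cdot11\cdot13^2\cdot17\cdot19\cdot23\cdot29\cdot31\cdot41\cdot47\cdot59\cdot71\equiv16,\\
[M:N_2]&=3^{11}\cdot5^5\cdot7^4\cdot11\cdot13^2\cdot17\cdot19\cdot29\cdot31\cdot41\cdot47\cdot59\cdot71\equiv15,
\end{align*}
and $24\alpha=0$ by \cite[Theorem 1]{JF}.
\end{proof}

The last step of the chain, from $C$ to $M$, cannot be taken by choosing another finite subgroup of $G_\Lambda$ to induce from. In Theorem \ref{thm:centraliser}, every non-abelian composition factor of the centraliser is then a subquotient of $Co_0$. The problem of finding a comparably simple object whose symmetries are all of $\mM$ remains open.

\end{document}
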